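# Exchange anisotropy and the loss of saturation in diluted Heisenberg ferromagnets: exact results

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin-orbit coupling makes the exchange between Mn moments in Ga$_{1-x}$Mn$_x$As anisotropic. Simulations of small systems led to the view that this barely lowers the ground state magnetization $M$ when each spin has many ferromagnetic partners. We analyze such models rigorously. For finite samples with $n_0$ neighbors per spin we derive the high connectivity law $1-M\simeq C/n_0$, with $C$ explicit for any anisotropy. Infinite samples behave differently. In the bulk, with short range exchange, $1-M$ is at least linear in the anisotropy, not quadratic. In a film of any thickness with all pairs coupled ferromagnetically and narrowly distributed exchanges, arbitrarily weak easy-axis anisotropy makes $M$ jump from 1 to at most $1/\sqrt2$. If the bond strengths have any independent scatter, it jumps to zero. A large suppression at high connectivity therefore needs neither antiferromagnetic exchange nor a wide distribution of couplings.

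## I. Introduction

Zaránd and Jankó [1] proposed that anisotropic exchange frustrates the ferromagnetism of diluted magnetic semiconductors. Zhou, Kennett, Wan, Berciu and Bhatt [2] tested the proposal by Monte Carlo simulation of up to 196 spins. With purely ferromagnetic (FM) exchange they found a loss of magnetization below 20%, which faded with increasing connectivity unless the couplings were very widely distributed. They concluded that a large loss at high connectivity requires antiferromagnetic (AFM) bonds.

Later work supported this view. Timm and MacDonald [3] estimated the tilt of one spin in the field of its frozen neighbors and found a small effect, quadratic in the anisotropy. Simulations with six-band exchange gave losses of a few percent [4]. The averaging of anisotropy by long range exchange is now the standard explanation for nearly collinear ground states [5]. We know of no controlled calculation of the loss, and of no theorem about it in infinite samples.

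There is reason for caution, since random anisotropy destabilizes ferromagnets at long wavelengths [6,7]. Aizenman and Wehr [8] made this Imry–Ma mechanism rigorous, and Dario, Harel and Peled [9] made it quantitative. Their theorems do not settle the present problem. They control the observable conjugate to the disorder, which here is a bond energy and not the magnetization. In three dimensions they also need spin rotation symmetry, which fails when the anisotropy axis is the bond direction.

We prove three results. Theorem 1 turns the trend observed in Ref. [2] into an exact law. Theorem 2 shows that every estimate quadratic in the anisotropy fails in large bulk samples with short range exchange. Theorem 3 shows that in films, anisotropy alone can remove the magnetization entirely.

Section II defines the models and Sec. III sets up the methods. The theorems and their proofs are in Sec. IV. Section V discusses their consequences and limits.

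## II. Model

We use an fcc lattice with unit cube edge. A *bulk* sample is a periodic cube of integer side $L$. A *film* consists of $N_z\ge1$ consecutive (001) layers, periodic with side $L$ in the plane. The number of sites is $V$. Each site independently carries a classical unit spin ($\eta_i=1$) with probability $0<x<1$, and is otherwise empty ($\eta_i=0$). The Hamiltonian is

$$
\mathcal H=-\sum_{i<j}J_{ij}\left[\lambda\,\mathbf S_i\cdot\mathbf S_j+(1-\lambda)(\mathbf S_i\cdot\mathbf e_{ij})(\mathbf S_j\cdot\mathbf e_{ij})\right],\tag{1}
$$

where $\mathbf e_{ij}$ is the unit vector along the bond and $0<\lambda<\infty$. The bond is an easy axis when $\lambda<1$. The couplings are

$$
J_{ij}=\eta_i\eta_j\,\epsilon_i\epsilon_j\,e^{s'g_{ij}}f(r_{ij}),\qquad \epsilon_i=e^{s(n_i-n_0+g_i)}.\tag{2}
$$

The $g_i$ and $g_{ij}$ are independent standard Gaussians. The integer $n_i$ counts the other spins within a distance $R_c$ of $i$, and $n_0$ is its bulk mean.

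For $s'=0$ these are the couplings of Ref. [2], with $s=\sigma\ln10$. A positive $s'$ adds bond-to-bond scatter, as expected for exchange carried by a disordered conductor [10]. We take $s'=0$ except in Sec. IV C. In periodic directions each interaction is summed over images.

We consider three classes of $f$.

* **Scaled range.** Here $f(r)=F(r/R_c)$, with $F$ piecewise continuous, $|F(r)|\le \mathrm{const}\,(1+r)^{-4}$ and $\int F\,d^3r=1$. This covers the step function of Ref. [2], a softened $r^{-4}$ law, and damped, smoothed RKKY exchange.
* **Short range.** Here $\sum_{\mathbf r}r^2f(r)<\infty$ and $f(r)\ge c_1e^{-c_2r}$ for some $c_1,c_2>0$. The tail may be arbitrarily weak. It excludes disconnected clusters, which would lower $M$ for a trivial reason.
* **Long range.** Here $0<f(r)\le \mathrm{const}\,r^{-4}$. This includes the $r^{-4}$ model of Ref. [2].

In the last two classes every ground state is fully aligned when $\lambda=1$.

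## III. Methods

### A. Calculated quantities

We study $M=|\sum_i\eta_i\mathbf S_i|/\sum_i\eta_i$ in a ground state at zero field. In a film, $M_\parallel$ denotes the length of the in-plane part. Square brackets $[\cdot]$ denote disorder averages.

Among degenerate ground states we may choose by any measurable rule. Applying the rule after a uniformly random lattice translation makes the joint law of disorder and spins translation invariant.

We write $X=O_P(\rho)$ if $X/\rho$ is bounded in probability, and $X=o_P(\rho)$ if it tends to zero in probability. Inside proofs, $C$ is a constant that may change from line to line.

### B. Energy rescaling

Divide Eq. (1) by $(1+2\lambda)/3$ and add a constant. The result is $H=\sum_{i<j}h_{ij}$, with

$$
h_{ij}=J_{ij}\left(\tfrac12|\mathbf S_i-\mathbf S_j|^2-\Delta\,\mathbf S_i\cdot Q_{ij}\mathbf S_j\right),\qquad \Delta=\frac{1-\lambda}{1+2\lambda},\tag{3}
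$$

where $Q_{ij}=3\mathbf e_{ij}\mathbf e_{ij}^T-1$. Define

$$
A_i=\tfrac12\sum_jJ_{ij}Q_{ij},\quad J_i=\sum_jJ_{ij},\quad D_i=\sum_jJ_{ij}|\mathbf S_i-\mathbf S_j|^2,\quad h_i=\sum_jh_{ij}.
$$

Then, exactly,

$$
H=\tfrac12\sum_{i<j}J_{ij}(\mathbf S_i-\mathbf S_j)\cdot(1+\Delta Q_{ij})(\mathbf S_i-\mathbf S_j)-\Delta\sum_i\mathbf S_i\cdot A_i\mathbf S_i.\tag{4}
$$

The second term is a traceless random single-site anisotropy. If $f>0$ and $|\Delta|\le1/4$, the first term is at least $\frac18\sum_iD_i$. For $f>0$ the Cauchy–Schwarz inequality also gives

$$
|h_i+2\Delta\,\mathbf S_i\cdot A_i\mathbf S_i|\le\tfrac32D_i+\Delta^2J_i.\tag{5}
$$

### C. Variational technique

We compare ground states before and after a small shift of the Gaussian variables. Extracting information from the response to Gaussian disorder goes back to Schwartz and Soffer [11] and to Refs. [8,9].

Shift either the site or the bond variables, $g\to g+\psi$, where $\psi$ depends only on the remaining random variables. The likelihood ratio has conditional second moment $\exp(\sum\psi^2)$. Hence, if $\sum\psi^2\le K^2$, every event $\mathcal A$ satisfies

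$$
\mathrm P(g+\psi\in\mathcal A)\le e^{K^2/2}\,\mathrm P(g\in\mathcal A)^{1/2}.\tag{6}
$$

Consequently, *all $O_P$ and $o_P$ estimates remain true after a shift with $\sum\psi^2=O_P(1)$.*

Let $H+W$ be the shifted Hamiltonian. Let $S,S'$ be the old and new ground states, with energies $\mathcal E,\mathcal E'$. For any trial state $\tilde S$,

$$
W(S')\le\mathcal E'-\mathcal E\le W(\tilde S)+H(\tilde S)-H(S).\tag{7}
$$

For $f>0$ we need shifts that imitate a uniform anisotropy. Let $\mathsf E$ be either $\mathsf E_1=\hat x\hat y^T+\hat y\hat x^T$ or $\mathsf E_2=\hat x\hat x^T-\hat y\hat y^T$. Let $\alpha_i$ be the conditional expectation of $\mathrm{tr}(\mathsf EA_i)$, given the occupations within a fixed distance $r_1$ of $i$. It is bounded, and it changes sign under a quarter turn about [001]. The mirror planes (100), (010) and (110) through $i$ imply

$$
[\alpha_iA_i]=\Gamma_i\mathsf E,\qquad \Gamma_i=\tfrac12[\alpha_i^2].\tag{8}
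$$

For large $r_1$, $\Gamma_i$ is positive uniformly in large $L$. Indeed, $\alpha_i$ is bounded away from zero when the only spins within $r_1$ are $i$ and one neighbor along [110] (for $\mathsf E_1$) or [100] (for $\mathsf E_2$).

Finally, for $X_i=A_i$ or $\alpha_iA_i$, deterministic $c_i$, and $p\ge2$,

$$
\Big[\big|\textstyle\sum_ic_i(X_i-[X_i])\big|^p\Big]^{1/p}\le C_p\big(\sum_ic_i^2\big)^{1/2}.\tag{9}
$$

To see this, fix the bond vector $\mathbf r$ in the sum defining $A_i$. Each term then shares random variables with boundedly many others, so the terms split into boundedly many families of independent variables. Apply the Marcinkiewicz–Zygmund inequality to each family and sum over $\mathbf r$ with weight $f(r)$.

## IV. Results

### A. High connectivity

For the scaled range class, let $F_l(k)=4\pi\int_0^\infty F(r)j_l(kr)r^2dr$, where $j_l$ is a spherical Bessel function. Let $\hat K(\mathbf k)$ be the Fourier transform of $F(1+\Delta Q)$. The eigenvalues of $1-\hat K$ along and across $\mathbf k$ are

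$$
a_L=1-F_0+2\Delta F_2,\qquad a_T=1-F_0-\Delta F_2.
$$

Call the exchange *stable* if both are positive for $k>0$ and $\tau(k)=a_L/a_T$ is bounded away from $0$ and $\infty$. Every $F\ge0$ is stable for every $\lambda$. This follows from $1-\hat K=\int F(1+\Delta Q)(1-\cos\mathbf k\cdot\mathbf r)\,d^3r$, which places $\tau$ between $\lambda$ and $1/\lambda$.

**Theorem 1.** *Consider a bulk sample with stable exchange. Let $n_0\to\infty$ at fixed $x$, with $L/R_c\to\Lambda$ and $sn_0\to b<\infty$. Then let $\Lambda\to\infty$. In probability,*

$$
n_0(1-M)\to C(\lambda,b)=\frac{1-x}{3\pi}\int_0^\infty k^2\,\big(1+b\chi(k)\big)^2\,\Phi(\tau(k))\,dk,\tag{10}
$$

*where $\chi(k)=3j_1(k)/k$ and*

$$
\Phi(\tau)=\Big(\tau+\frac12\Big)\frac{\arccos\sqrt\tau}{\sqrt{\tau(1-\tau)}}-\frac32,
$$

*continued analytically to $\tau\ge1$.*

*Proof.* Measure lengths in units of $R_c$. Let $\langle\cdot\rangle$ be the average over all sites and $\|\cdot\|$ the corresponding $L^2$ norm. Hats denote Fourier coefficients. Put

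$$
\varepsilon=n_0^{-1/2},\qquad m_i=\eta_i\epsilon_i/x,\qquad \mu=m-1,\qquad \nu=\eta/x-1.
$$

Let $\mathcal K$ be lattice convolution with $f(1+\Delta Q)/\sum f$. It fixes constants, by cubic symmetry. A ground state maximizes $\langle m\mathbf S\cdot\mathcal K(m\mathbf S)\rangle$.

The Fourier coefficients and the $L^2$ norm of the kernel converge to their continuum values. Thus for each $\delta>0$ we may write $\mathcal K=\mathcal K^<+\mathcal K^>$. Here $\mathcal K^<$ involves a fixed finite set of wavevectors, and $\mathcal K^>$ has Hilbert–Schmidt norm at most $\delta$. In particular, $\max|\mathcal K^>\phi|\le\delta\|\phi\|$.

*Step 1: the disorder.* The $\hat\nu(\mathbf k)$ have variance $(1-x)/(xV)\simeq4\pi(1-x)\varepsilon^2/(3\Lambda^3)$. After normalization they converge to independent complex Gaussians, apart from $\hat\nu(-\mathbf k)=\hat\nu(\mathbf k)^*$.

Expanding Eq. (2) gives $\max m=O_P(1)$, $\|\mu-\nu\|=O_P(\varepsilon)$, and, for fixed $\mathbf k$,

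$$
\hat\mu(\mathbf k)=\big(1+b\chi(k)\big)\hat\nu(\mathbf k)+o_P(\varepsilon).\tag{11}
$$

Here we used $s=O(\varepsilon^2)$. We also used that the cross term $\nu_i(n_i-n_0)/n_0$ has Fourier coefficients of variance $O(\varepsilon^4)$, since they are sums of uncorrelated pair terms.

Call a field *smooth of size* $\rho$ if its norm is $O_P(\rho)$ and the following holds. For each $\delta>0$, with probability at least $1-\delta$ for large $n_0$, the field lies within $\delta\rho$ of a trigonometric polynomial of fixed degree.

By the splitting of $\mathcal K$, any $\mathcal K\phi$ is smooth of size $\|\phi\|$. Also $\mathcal K\mu$ is smooth of size $\varepsilon$, because $[\|\mathcal K^>\nu\|^2]\le C\delta^2\varepsilon^2$. The fields $\mu$ and $\nu$ are bounded in probability and each of their Fourier coefficients tends to zero. Therefore any smooth $\phi$ of size $\rho$ obeys

$$
\|\mathcal K(\mu\phi)\|+|\langle\nu\phi\rangle|=o_P(\rho),\qquad\langle\nu|\phi|^2\rangle=o_P(\rho^2).\tag{12}
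$$

*Step 2: alignment.* Let $\phi=m\mathbf S$, and let $\phi^\flat$ be its convolution with a Fejér kernel. Choose the degree so that $\max|\mathcal K(\phi-\phi^\flat)|\le\delta\|\phi\|$. The Fejér kernel is positive, so $|\phi^\flat|\le1+o_P(1)$. Comparison with a constant configuration gives

$$
1-O_P(\delta)\le\langle\phi^\flat\cdot\mathcal K\phi^\flat\rangle\le\|\phi^\flat\|^2-a_0\|\phi^\flat-\langle\phi\rangle\|^2,
$$

where $a_0>0$ bounds $1-\mathcal K$ from below on nonzero wavevectors. Since $\delta$ is arbitrary, the local field $\mathbf B=\mathcal K\phi$ is uniformly within $o_P(1)$ of a constant unit vector.

*Step 3: linearization.* In a ground state $\mathbf S=\mathbf B/|\mathbf B|$. We use this formula to define $\mathbf S$ on empty sites too. Let $\mathbf u$ be the direction of $\langle\mathbf S\rangle$, and put $P=1-\mathbf u\mathbf u^T$, $\mathbf w=\mathbf S-\mathbf u$ and $\rho=\varepsilon+\|\mathbf w\|$. Then

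$$
\mathbf B-\mathbf u=\mathcal K(\mu\mathbf u)+\mathcal K(m\mathbf w),\qquad \mathbf w=P(\mathbf B-\mathbf u)+O(|\mathbf B-\mathbf u|^2).
$$

By Step 2 the quadratic term has norm $o_P(\rho)$. So $\mathbf w$ is smooth of size $\rho$, and Eq. (12) gives

$$
\mathbf w=P\mathcal K(\mu\mathbf u)+P\mathcal KP\mathbf w+o_P(\rho),\qquad P\langle\mathbf w\rangle=0.
$$

Inverting on nonzero wavevectors shows that $\rho=O_P(\varepsilon)$. Up to an error of norm $o_P(\varepsilon)$, it also gives $\hat{\mathbf w}=(P-P\hat KP)^{-1}P\hat K\mathbf u\,\hat\mu$. With $c=\mathbf u\cdot\mathbf k/k$, the squared length of this vector is $\Psi(\tau,c)|\hat\mu|^2$, where

$$
\Psi(\tau,c)=\frac{(1-\tau)^2c^2(1-c^2)}{\big(c^2+\tau(1-c^2)\big)^2}.
$$

*Step 4: summation.* The quantity $1-M^2$ is the variance of $\mathbf w$ over the occupied sites. By Eq. (12) it equals $\|\mathbf w\|^2+o_P(\varepsilon^2)$. Hence

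$$
n_0(1-M)=\frac{2\pi(1-x)}{3\Lambda^3}\sum_{\mathbf k\ne0}\Psi(\tau,c)\,(1+b\chi)^2|\xi_{\mathbf k}|^2+o_P(1),
$$

where $\xi_{\mathbf k}$ is $\hat\nu(\mathbf k)$ scaled to unit variance.

Now let $\Lambda\to\infty$. For fixed $\mathbf u$, the mean of the right side is a Riemann sum and its variance is $O(\Lambda^{-3})$. Parseval's identity controls the tail, since $(1-\tau)^2\le C|\hat K|^2$ at large $k$.

The convergence is uniform in $\mathbf u$, because $|\partial_c\Psi|\le C(1-\tau)^2$ makes the sum Lipschitz in $\mathbf u$ with constant $O_P(1)$. Finally, $\int_0^1\Psi\,dc=\Phi$, which gives Eq. (10). ∎

### B. Short range model

We now hold the connectivity fixed and let the sample grow.

**Theorem 2.** *Fix a short range $f$, $R_c$, $x$ and $s>0$. There are $c_0,\Delta_0>0$ such that, for $0<|\Delta|\le\Delta_0$, every bulk sample with $L\ge|\Delta|^{-2/3}$ satisfies*

$$
1-[M]\ge c_0\,\Delta^2\min(L,1/|\Delta|).\tag{13}
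$$

*In particular, $1-[M]\ge c_0|\Delta|$ in the thermodynamic limit.*

*Proof.* Put $\ell=\min(L,1/|\Delta|)$. If the claim fails, there is a sequence with $\Delta\to0$ along which $1-[M]=o(\Delta^2\ell)$. We derive a contradiction.

*Step 1: the random anisotropy is a divergence.* Let $\nabla_e$ be the difference along a nearest neighbor edge $e$. Let $G$ be the mean-zero Green function of the corresponding lattice Laplacian, and set $U=G*A$. For any matrix field $X$,

$$
\sum_i\mathrm{tr}(A_iX_i)=\mathrm{tr}\Big(\langle A\rangle\sum_iX_i\Big)+\sum_e\mathrm{tr}(\nabla_eU\,\nabla_eX).\tag{14}
$$

Cubic symmetry gives $[A_i]=0$. In three dimensions, $\sum_i|\nabla G(i)|^2\le CV^{-1}\sum_{\mathbf k\neq0}k^{-2}\le C$. By Eq. (9), all moments of $\nabla_eU$ are bounded, and $[|\langle A\rangle|]\le CV^{-1/2}$.

Let $\pi(i)$ be the occupied site nearest to $i$, with ties broken by a translation invariant rule. Extend the spins to all sites by $\mathbf S_i=\mathbf S_{\pi(i)}$, and let $N_j=|\pi^{-1}(j)|$. For $e=(i,i')$ with $\pi(i)\ne\pi(i')$,

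$$
|\nabla_e\mathbf S|^2\le \frac{D_{\pi(i)}}{N_{\pi(i)}}\cdot\frac{N_{\pi(i)}}{J_{\pi(i)\pi(i')}}.
$$

The first factor has mean $[D_0]$, by translation invariance. The second has bounded moments of all orders, because an empty ball of radius $r$ has probability at most $e^{-cr^3}$ while $f(r)\ge c_1e^{-c_2r}$. Hölder's inequality therefore gives

$$
\big[\,|\nabla_eU|\,|\nabla_e\mathbf S|\,\big]\le C[D_0]^{1/2}.
$$

The energy of a constant configuration averages to zero over its direction, so $H(S)\le0$. Equations (4) and (14) then give $[D_0]\le C|\Delta|(V^{-1/2}+[D_0]^{1/2})$. Since $V^{-1/2}\le|\Delta|$,

$$
[D_0]\le C\Delta^2,\qquad\big[\,|\nabla_eU|\,|\nabla_e\mathbf S|\,\big]\le C|\Delta|.\tag{15}
$$

*Step 2: a slow twist is cheap.* Fix a nonzero, smooth, odd function $\varphi$ with $|\varphi|\le1$, supported inside the unit cube centered at the origin. Put $\varphi_i=\varphi(\mathbf R_i/\ell)$, where $\mathbf R_i$ is the position of site $i$. Then $\sum_i\varphi_i=0$, and $\varphi_i$ vanishes outside a cube $\mathcal B$ of side $\ell$.

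For a rotation generator $\Omega$ of unit norm and $|\theta|\le1$, set $\tilde{\mathbf S}_i=e^{\theta\varphi_i\Omega}\mathbf S_i$. The vector $\tilde{\mathbf S}_i-\tilde{\mathbf S}_j$ and its first two $\theta$ derivatives are bounded by $C(|\mathbf S_i-\mathbf S_j|+|\varphi_i-\varphi_j|)$. The second derivative of the first term in Eq. (4) is thus at most

$$
C\sum_{i\in\mathcal B}\Big(D_i+\sum_jJ_{ij}|\varphi_i-\varphi_j|^2\Big)=O_P(\ell).
$$

For the second term we apply Eq. (14) with $X_i=\partial_\theta^2(\tilde{\mathbf S}_i\tilde{\mathbf S}_i^T)$. This bounds its second derivative by

$$
C|\Delta|\Big(\ell^3|\langle A\rangle|+\sum_{e\text{ meeting }\mathcal B}|\nabla_eU|\,(|\nabla_e\mathbf S|+\ell^{-1})\Big)=O_P(\ell).
$$

Both estimates use Eq. (15) and $|\Delta|\le1/\ell$. The first derivative of $H$ vanishes in a ground state. Hence

$$
H(\tilde S)-H(S)\le Z\theta^2\ell,\tag{16}
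$$

where $Z=O_P(1)$ does not depend on $\theta$ or $\Omega$.

*Step 3: a shift of the disorder rewards the twist.* Let $\mathbf u$ be the direction of the magnetization, and put $P=1-\mathbf u\mathbf u^T$. We have $|P\mathsf E_1\mathbf u|^2=u_x^2+u_y^2-4u_x^2u_y^2$. The sum of this expression over the three pairs of axes is at least $2/3$. After relabeling the axes, we may assume that $|P\mathsf E_1\mathbf u|^2\ge2/9$ with probability at least $1/3$.

Shift the site variables by $\psi_i=\ell^{-3/2}\varphi_i\alpha_i$, with $\alpha_i$ built from $\mathsf E_1$. Then $\sum\psi_i^2\le C$. By Eq. (5), for any configuration,

$$
W=-2s\Delta\sum_i\psi_i\,\mathbf S_i\cdot A_i\mathbf S_i+O\Big(\sum_i|\psi_i|(D_i+\Delta^2J_i)+|\Delta|\sum_i\psi_i^2J_i\Big).\tag{17}
$$

Choose $\theta=\kappa\Delta\ell^{1/2}$ with $0<\kappa<1$ fixed, so that $\theta\to0$. For $\tilde S$, the error in Eq. (17) is $O_P(\Delta^2\ell^{3/2}+|\Delta|)=o_P(\Delta^2\ell^2)$. By Eq. (6), the same holds for $S'$.

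Our hypothesis and translation invariance give $\sum_{i\in\mathcal B}\eta_i|\mathbf S_i-\mathbf u|^2=o_P(\Delta^2\ell^4)$. By Eq. (6), this also holds for $S'$ and its direction $\mathbf u'$. The Cauchy–Schwarz inequality then lets us make two replacements in the leading term of Eq. (17), each with error $o_P(\Delta^2\ell^2)$. We replace $\mathbf S_i'$ by $\mathbf u'$, and $\tilde{\mathbf S}_i$ by $e^{\theta\varphi_i\Omega}\mathbf u=\mathbf u+\theta\varphi_i\Omega\mathbf u+O(\theta^2)$.

Equations (8) and (9) give $\sum\psi_iA_i=O_P(1)$ and $\sum\psi_i\varphi_iA_i=\ell^{3/2}(\gamma\mathsf E_1+o_P(1))$, with $\gamma$ bounded below by a positive constant. On the event above, choose $\Omega$ so that $\Omega\mathbf u$ is the unit vector along $P\mathsf E_1\mathbf u$. Then

$$
W(S')-W(\tilde S)=\big(4s\gamma\kappa\,|P\mathsf E_1\mathbf u|+o_P(1)\big)\Delta^2\ell^2.
$$

By Eqs. (7) and (16), the left side is at most $Z\kappa^2\Delta^2\ell^2$. Thus $\kappa Z\ge4\sqrt2\,s\gamma/3-o_P(1)$ with probability at least $1/3$. For small enough $\kappa$, this contradicts $Z=O_P(1)$. ∎

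### C. Long range model

Ga$_{1-x}$Mn$_x$As is grown as a film. In this geometry the effect of anisotropy is large even when every pair of spins is coupled.

**Theorem 3.** *Consider a film of any fixed thickness with long range exchange.*

*(a) If $s'>0$, then $\lim_{L\to\infty}[M_\parallel]=0$ for every $\lambda\ne1$ and every $s\ge0$.*

*(b) There is $s_0>0$, depending on $x,f,R_c,N_z$, such that for $0\le s<s_0$*

$$
\limsup_{\lambda\uparrow1}\ \limsup_{L\to\infty}\,[M]\ \begin{cases}=0,& s'>0,\\ \le1/\sqrt2,& s'=0,\ s>0.\end{cases}\tag{18}
$$

Recall that $M=1$ at $\lambda=1$. The proof rests on a lemma that adapts the Aizenman–Wehr comparison of boundary energy with disorder fluctuations [8].

Let $a$ run either over sites (if $s>0$) or over bonds of bounded length (if $s'>0$). Let $s_*$ be the corresponding width. Let $\alpha_a$ be a translation covariant function of finitely many unshifted variables near $a$. Assume that it has finite moments of all orders and changes sign under a quarter turn about [001].

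For a column $\mathcal B$ of the film over an $\ell\times\ell$ square, put $q_{\mathcal B}=\ell^{-2}\sum_{a\in\mathcal B}\alpha_ah_a$. Each bond is assigned to one of its endpoints by a fixed rule.

**Lemma.** *In the ground state, $[|q_{\mathcal B}|]\to0$ as $\ell\to\infty$, uniformly in $L\ge\ell$.*

*Proof.* The moments $[q_{\mathcal B}^2]$ are bounded. Doubling the side averages four columns. It therefore lowers $[q_{\mathcal B}^2]$ by at least $\frac18[(q_{\mathcal B_1}-q_{\mathcal B_2})^2]$, where $\mathcal B_1,\mathcal B_2$ are adjacent columns. So at some dyadic side between $\ell^{1/3}$ and $\ell^{2/3}$,

$$
q_{\mathcal B_1}-q_{\mathcal B_2}=o_P(1).\tag{19}
$$

These smaller columns tile the original one up to a negligible remainder. It suffices to treat them, and we rename their side $\ell$.

Fix $K$ and put $t=K/\ell$. Shift by $\psi_a=t\alpha_a$ in $\mathcal B_1$ and by $-t\alpha_a$ in $\mathcal B_2$. Then $\sum\psi^2=O_P(1)$ and $\max|\psi|=o_P(1)$. Uniformly over configurations,

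$$
W=s_*K\ell\,(q_{\mathcal B_1}-q_{\mathcal B_2})+O_P(1).
$$

By Eq. (6), Eq. (19) also holds in the shifted ground state. Equation (7) with $\tilde S=S$ then gives $\mathcal E'-\mathcal E=o_P(\ell)$.

Remove a rim of bounded width from each column. Choose it so that the remaining core is invariant under a quarter turn, and so that the shifted couplings in the core depend only on the disorder in that column. Let $\mathcal E_{\mathcal B}(t)$ be the ground state energy of the isolated core under the shift $t\alpha$, and put $Y_{\mathcal B}(t)=\mathcal E_{\mathcal B}(t)-\mathcal E_{\mathcal B}(0)$.

Let $Z$ be the total strength of the bonds that touch the two columns but do not lie inside a core. Since $\sum_{\mathbf r}rf(r)$ converges in a film, $[Z]\le C\ell$. Cutting these bonds, before and after the shift, gives

$$
|Y_{\mathcal B_1}(t)+Y_{\mathcal B_2}(-t)|\le CZ+o_P(\ell),
$$

with $C$ independent of $K$.

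The two terms on the left are independent. The quarter turn shows that they have the same law. Any such pair obeys $\mathrm P(|Y|>y)\le2\,\mathrm P(|Y+Y'|>2y)^{1/2}$. Hence $\limsup\mathrm P(|Y_{\mathcal B}(\pm t)|>y\ell)\le Cy^{-1/2}$.

The true ground state, restricted to a core, has energy at most $\mathcal E_{\mathcal B}(0)+CZ$. Using it as a trial state for $\mathcal E_{\mathcal B}(\pm t)$ gives

$$
s_*K\ell\,|q_{\mathcal B}|\le|Y_{\mathcal B}(t)|+|Y_{\mathcal B}(-t)|+CZ+O_P(1).
$$

Thus $\limsup\mathrm P(|q_{\mathcal B}|>\delta)\le C(K\delta)^{-1/2}$. Since $K$ is arbitrary and $[q_{\mathcal B}^2]$ is bounded, the lemma follows. ∎

*Proof of Theorem 3(a).* Take any subsequential limit, as $L\to\infty$, of the joint law of disorder and spins. It is invariant under in-plane translations. Let $\mathbf m$ be the spatial average of $\eta_i\mathbf S_i$, which exists by the ergodic theorem. The average over a finite sample is an average of column averages. By the triangle inequality, it suffices to show that $\mathbf m_\parallel=0$ almost surely.

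Let $\vartheta_{ij}$ be the azimuth of a bond. Put $\beta_{ij}=\rho^{-2}\cos2\vartheta_{ij}$ if the in-plane length of the bond lies in $(0,\rho]$, and $\beta_{ij}=0$ otherwise. Apply the lemma to the bonds, with $\alpha_{ij}=\beta_{ij}/(\epsilon_i\epsilon_jf(r_{ij}))$. For each $\rho$, it shows that the spatial average over $i$ of

$$
\sum_j\beta_{ij}\,e^{s'g_{ij}}\eta_i\eta_j\big(1-\mathbf S_i\cdot(1+\Delta Q_{ij})\mathbf S_j\big)\tag{20}
$$

vanishes almost surely.

As $\rho\to\infty$ we may replace $e^{s'g_{ij}}$ by its mean. To justify this, tile the film with columns of side $\rho$. For each pair of equal or nearby columns, the difference is a sum of a bounded number of bilinear forms. Their matrices $X$ have order $O(\rho^2)$, with centered entries of size $\rho^{-2}$ that are independent up to symmetry. Hence $[\mathrm{tr}(XX^T)^2]=O(\rho^{-2})$, and the mean operator norm is $O(\rho^{-1/2})$. This bounds the error per site for every spin configuration.

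Next, approximate the weights by step functions and apply the mean ergodic theorem. In mean square,

$$
\sum_j\beta_{ij}\eta_j\to0,\qquad\sum_j\beta_{ij}(1+\Delta Q_{ij})\eta_j\mathbf S_j\to c\,\Delta\,\mathsf E_2\mathbf m,
$$

with $c>0$. Here we used $\int_0^{2\pi}\cos2\vartheta\,Q\,d\vartheta=\frac{3\pi}2\mathsf E_2$ for in-plane bonds.

Equation (20) now yields $\Delta(m_x^2-m_y^2)=0$. Repeating the argument with $\sin2\vartheta$ yields $\Delta\,m_xm_y=0$. Therefore $\mathbf m_\parallel=0$. ∎

*Proof of Theorem 3(b).* By symmetry, the mean of $A_i$ over disorder and layers is $a_f\,\mathrm{diag}(1,1,-2)$. At $s=0$ and $L=\infty$, the constant $a_f$ is a positive multiple of

$$
-\sum_{\mathbf r}f(r)\,(N_z-2|r_z|)_+\,(3r_z^2/r^2-1).
$$

On each orbit of the cubic group, the last factor sums to zero and increases with $|r_z|$, while the middle factor does not increase. Every orbit thus contributes a nonnegative amount, and the nearest neighbors contribute a positive one. By continuity, $a_f>0$ for $s<s_0$.

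Below, $o(\cdot)$ refers to mean absolute values as $L\to\infty$ and then $\Delta\downarrow0$. Comparison with a constant configuration gives $[D_i]\le C\Delta$. Since all pairs are coupled, the spins in any column of fixed side become parallel in probability.

Let $T$ be the average of $\mathbf S_i\mathbf S_i^T$ over occupied sites. Using large fixed columns and Eq. (9), we obtain

$$
V^{-1}\sum_i\mathbf S_i\cdot X_i\mathbf S_i=\mathrm{tr}(\bar XT)+o(1)\tag{21}
$$

for $X_i=A_i$ or $\alpha_iA_i$, where $\bar X$ is the mean over disorder and layers.

Now compare the ground state with a constant in-plane configuration. Equations (4) and (21) give

$$
\frac1{8V}\sum_iD_i+3a_f\Delta\,T_{zz}\le o(\Delta).
$$

Hence $T_{zz}=o(1)$, so the perpendicular magnetization tends to zero. Together with part (a), this settles the case $s'>0$.

For $s'=0$ and $s>0$, apply the lemma to the sites, with the $\alpha_i$ of Sec. III C. We have just shown that $V^{-1}\sum_iD_i=o(\Delta)$. Equations (5), (8) and (21) therefore give $\mathrm{tr}(\mathsf E_1T)=o(1)$ and $\mathrm{tr}(\mathsf E_2T)=o(1)$. It follows that $T\to\mathrm{diag}(\frac12,\frac12,0)$. If $\mathbf u$ is the direction of the magnetization, then $M^2\le\mathbf u\cdot T\mathbf u\le\frac12+o(1)$. ∎

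### D. RKKY models

Theorem 1 does not require $F\ge0$, and its proof gives more in the isotropic case.

**Corollary.** *If $\lambda=1$ and the exchange is stable, then in the limit $n_0\to\infty$ of Theorem 1, $M=1$ exactly with probability tending to one.*

*Proof.* The kernel is now a scalar. Hence $\mathbf v=P\mathbf S$ obeys $|\mathbf B|\mathbf v=\mathcal K(m\mathbf v)$ and $\langle\mathbf v\rangle=0$. Since $|\mathbf B|\to1$ uniformly, $\mathbf v$ is smooth of size $\|\mathbf v\|$. Equation (12) gives $a_0\|\mathbf v\|\le\|(1-\mathcal K)\mathbf v\|\le o_P(1)\|\mathbf v\|$, which forces $\mathbf v=0$. ∎

An example is the RKKY function with $R_c\sim1/k_F$, damped exponentially and smoothed by a Gaussian. Its Fourier transform is the Lindhard function, convolved with a positive radially decreasing function and multiplied by a Gaussian. This decreases strictly with $k$, so the exchange is stable at $\lambda=1$. It remains stable for small $|\Delta|$, because $|F_2|/(1-F_0)$ is bounded.

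In this example the AFM bonds alone cause no loss of magnetization, while weak anisotropy causes the loss (10). High connectivity here means few carriers per spin, the regime in which isotropic RKKY models are found numerically to be ferromagnetic [12].

## V. Discussion

Theorem 1 proves the central observation of Ref. [2] for finite samples and fixes its size. It includes the collective relaxation of the spins, which single-site estimates such as that of Ref. [3] omit.

The theorem also shows that the natural measure of anisotropy is $\Delta$. At weak anisotropy $C\propto\Delta^2$, and $\Delta$ is $1/4$ for $\lambda=0.5$ but only $-1/8$ for $\lambda=1.5$. This offers a simple explanation of the reported asymmetry between easy-axis and easy-plane exchange.

Higher connectivity does not always help. Equation (10) can be written $1-M\simeq sC(\lambda,b)/b$, and $C$ is quadratic in $b=sn_0$. At small fixed $s$ the loss therefore passes through a minimum at $n_0\sim1/s$ and then grows again. The short range simulations of Ref. [2] had $b$ between about 0.2 and 0.8.

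Theorems 2 and 3 concern lengths that small simulations cannot reach. In the bulk, the loss exceeds any quadratic estimate by an unbounded factor as $\lambda\to1$. In films with the $r^{-4}$ couplings of Ref. [2] and a narrow distribution, the loss is at least 29% in the limit of weak easy-axis anisotropy. It becomes complete once the bonds have any independent scatter.

These results have limits. They concern classical spins at zero temperature and zero field. We have not estimated $c_0$, nor the film size at which Eq. (18) sets in, and that size may be very large for thick films. Real samples also have crystal and strain anisotropies, so there is no conflict with the nearly full moments measured in a field [5].

We have not proved an upper bound on $1-M$ in the infinite bulk. We expect the linear law to be sharp on the lattice, for the following heuristic reason. Disorder should induce a cubic anisotropy of order $\Delta^2$, as argued in Ref. [13] and proved for an analogous random-field effect in Ref. [14]. Treating it as a field $h$ in the approach to saturation $1-M\sim\Delta^2/\sqrt h$ [7] gives $|\Delta|$. Proving the matching upper bound remains open.
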